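\documentclass[11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}
\newcommand{\Q}{\mathbb Q}
\newcommand{\J}{\mathcal J}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Yil}{Y\i ld\i r\i m}
\allowdisplaybreaks

\title{A determinant proof of Coxeter periodicity for cominuscule posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\Yil{} proved that the Coxeter transformation $\tau$ of the lattice of order ideals of an $m\times n$ grid satisfies $\tau^{m+n+1}=\pm\id$. We prove this in half a page. One determinant, which is visibly either unitriangular or singular, shows that $\pm\tau$ is an exterior power of a cyclic shift. We also prove her other cominuscule cases without tilting theory or a computer, and we settle the case she left open, the shifted staircase.
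\end{abstract}

\maketitle

\section{Introduction}

Let $\J(C)$ be the lattice of order ideals of a finite poset $C$. Let $\tau$ be the Coxeter transformation of the incidence algebra of $\J(C)$, that is, the action of the Auslander--Reiten translation on the Grothendieck group of the bounded derived category. The main theorem of \Yil{} \cite[Theorem 4.1 and Proposition 4.4]{Y} is the following.

\begin{mainthm}\label{A}
Let $C=[m]\times[n]$ with $m,n\ge1$. Then $\tau^{m+n+1}=(-1)^{(m+1)(n+1)}\id$. The order of $\tau$ is $2(m+n+1)$ if $m$ and $n$ are both even, and $m+n+1$ otherwise.
\end{mainthm}

Grids are one family of cominuscule posets. Here is the full list \cite{Pr,TY}, with the Coxeter number $h$ of the root system.
\[
\begin{array}{lll}
\text{poset }C&\text{type}&h\\ \hline
\text{grid }[m]\times[n]&A,\ B&m+n\\
\text{double-tailed diamond with }2n-2\text{ elements}&D_n&2n-2\\
\text{two exceptional posets}&E_6,\ E_7&12,\ 18\\
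\text{shifted staircase }\{(i,j):1\le i\le j\le n\}&C_n,\ D_{n+1}&2n
\end{array}
\]

\begin{mainthm}\label{B}
For every cominuscule poset $C$ we have $\tau^{h+1}=(-1)^{|C|+h+1}\id$, and no smaller positive power of $\tau$ is scalar.
\end{mainthm}

\subsection*{Previous work}
\Yil{} proved Theorem~\ref{A} by constructing projective resolutions indexed by enhanced partitions, computing their homology before and after applying $\tau$, and matching the result bijectively with a rotation of subsets. She treated the double-tailed diamond by tilting theory and the exceptional posets by computer. She conjectured periodicity for the shifted staircase \cite[Conjecture 5.5]{Y}. Gottesman \cite{G} also leaves that case open, and I know of no earlier proof.

There are other routes to the grid case. Gottesman \cite{G} proved the stronger statements that the derived category is fractionally Calabi--Yau and is equivalent to that of a higher Auslander algebra of type $A$. Pan \cite{Pa} recently obtained this equivalence as a composite of $m-1$ relative tilts. Periodicity then follows from work of Dyckerhoff, Jasso and Lekili \cite{DJL}, who realize the Serre functor as a rotation of a symmetric product of a disc. Earlier, and in a different language, Mathews \cite{M} proved that the operator $-\tau$, his ``duality operator'' on words in two letters, is periodic. He identified it with the rotation of chord diagrams in a sutured topological quantum field theory, and remarked that ``a direct algebraic proof is not at all clear''. Fink \cite{F} modelled such a theory by exterior algebras.

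\subsection*{What is new}
Rotation and exterior algebras thus already occur in this subject. The new step is the determinant identity \eqref{det}, which leads straight from the partial order to the rotation. It replaces the resolutions, bijections, derived equivalences and topology of the earlier proofs. The whole proof of Theorem~\ref{A} is Section~\ref{s:grid}, given the definitions in Section~\ref{s:form}.

The later sections are needed only for the other posets. Section~\ref{s:small} proves \Yil's remaining cases; for $E_6$ and $E_7$ this is a finite calculation, written out in full. Section~\ref{s:stair} proves the new case of the shifted staircase, and so completes the proof of her conjecture. All our statements concern the Grothendieck group, as her theorem does.

\section{The Euler form}\label{s:form}

For a statement $X$, let $[X]$ be $1$ if $X$ holds and $0$ otherwise. Let $L$ be a finite poset. The Grothendieck group of its incidence algebra is free, so we may tensor it with $\Q$. Dimension vectors identify the result with the space $K$ of functions $L\to\Q$. The indecomposable projectives and injectives become the bases
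\[
P_\lambda(\mu)=[\mu\le\lambda],\qquad I_\lambda(\mu)=[\lambda\le\mu].
\]
By definition, $\tau=-S$, where $SP_\lambda=I_\lambda$.

The Euler form on $K$ is given by $\langle P_\lambda,f\rangle=f(\lambda)$. Since $\langle P_\lambda,P_\mu\rangle=[\lambda\le\mu]=\langle P_\mu,I_\lambda\rangle$, we have
\begin{equation}\label{serre}
\langle f,g\rangle=\langle g,Sf\rangle\qquad\text{for all }f,g.
\end{equation}
Every nondegenerate bilinear form on a finite-dimensional space has a unique operator satisfying \eqref{serre}, its \emph{Serre operator}. Applying \eqref{serre} twice shows that this operator is an isometry. The matrix $([\lambda\le\mu])$ is invertible, so we have the following.

\begin{lemma}\label{model}
Let $V$ be a space of dimension $|L|$ with a bilinear form, and suppose that vectors $v_\lambda\in V$ satisfy $\langle v_\lambda,v_\mu\rangle=[\lambda\le\mu]$. Then $P_\lambda\mapsto v_\lambda$ is an isometric isomorphism, and it identifies $S$ with the Serre operator of $V$. \qed
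\end{lemma}

\section{Proof of Theorem~\ref{A}}\label{s:grid}

The lattice $L=\J([m]\times[n])$ consists of the $\binom{m+n}{m}$ sequences $0\le\lambda_1\le\dots\le\lambda_m\le n$, ordered componentwise. Put $N=m+n+1$. Give $\Q^N$ a basis $e_{-m},\dots,e_n$ and the form $\langle e_k,e_l\rangle=[k\le l]$. Let $W$ be the subspace of vectors with coordinate sum zero. Let $c$ be the cyclic shift $e_k\mapsto e_{k-1}$, with $e_{-m}\mapsto e_n$.

The number $\langle e_k,e_l\rangle+\langle e_l,ce_k\rangle=1+[k=-m]$ does not depend on $l$. Hence
\begin{equation}\label{rot}
\langle u,w\rangle=\langle w,-cu\rangle\qquad(u,w\in W).
\end{equation}
The space $V=\bigwedge^mW$ has dimension $|L|$. Give it the form
$\langle u_1\wedge\dots\wedge u_m,\,w_1\wedge\dots\wedge w_m\rangle=\det(\langle u_i,w_j\rangle)$, and put
\[
v_\lambda=(e_{\lambda_1}-e_{-1})\wedge(e_{\lambda_2}-e_{-2})\wedge\dots\wedge(e_{\lambda_m}-e_{-m}).
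\]
We claim that
\begin{equation}\label{det}
\langle v_\lambda,v_\mu\rangle=\det\bigl([\lambda_i\le\mu_j]-[i<j]\bigr)_{i,j=1}^m=[\lambda\le\mu].
\end{equation}
The first equality holds because $\langle e_{\lambda_i}-e_{-i},e_{\mu_j}-e_{-j}\rangle=[\lambda_i\le\mu_j]-0-1+[i\ge j]$. For the second there are two cases.
\begin{itemize}
\item If $\lambda\le\mu$, then $\lambda_i\le\mu_j$ whenever $i\le j$. So the matrix is lower unitriangular.
\item If $\lambda_k>\mu_k$ for some $k$, then all entries with $i\ge k\ge j$ vanish. So the first $k$ columns are supported in $k-1$ rows, and the matrix is singular.
\end{itemize}

By \eqref{rot}, the Serre operator of $V$ is $\bigwedge^m(-c)$. Lemma~\ref{model} therefore gives
\[
\tau=(-1)^{m+1}\textstyle\bigwedge^m(c|_W).
\]
Since $c^N=\id$, we get $\tau^N=(-1)^{(m+1)N}\id=(-1)^{(m+1)(n+1)}\id$.

The eigenvalues of $c|_W$ are $\zeta,\zeta^2,\dots,\zeta^{N-1}$, where $\zeta=e^{2\pi i/N}$. As $1\le m<N-1$, two eigenvalues of $\tau$ have ratio $\zeta$. So $\tau^k$ is scalar only if $N$ divides $k$, which gives the order. \qed

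\section{The double-tailed diamond and the exceptional posets}\label{s:small}

In terms of $S$, the identity in Theorem~\ref{B} reads $S^{h+1}=\varepsilon\,\id$, where $\varepsilon=(-1)^{|C|}$.

Write $\dn A$ and $\up A$ for the ideal and the filter of $C$ generated by a subset $A$. For antichains $A,B$, let $(A|B)\in K$ be the indicator function of the ideals that contain $A$ and are disjoint from $B$. Put $x_A=(A|\,)$ and $\one=(\,|\,)=P_C$. Then $(A|B)=\prod_{a\in A}x_a\prod_{b\in B}(\one-x_b)$. The next rule is a numerical version of the resolutions used in \cite{Y,G}.

\begin{lemma}\label{rule}
Let $H=C\setminus\up B$. Suppose that each $a\in A$ lies weakly below exactly one maximal element $a^+$ of $H$, and that the $a^+$ are distinct. Then
\[
S(A|B)=(-1)^{|A|}(A'|A^+),\qquad\text{where } A'=\max(H\setminus\up A),\quad A^+=\{a^+:a\in A\}.
\]
\end{lemma}

\begin{proof}
By inclusion--exclusion, $(A|B)=\sum_{T\subseteq A}(-1)^{|T|}P_{H\setminus\up T}$. The sets $H\cap\up a$ are disjoint and have greatest elements $a^+$. So the ideal $H\setminus\up T$ is generated by $A'$ and the $a^+$ with $a\in A\setminus T$. Hence
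\[
S(A|B)=\sum_{T\subseteq A}(-1)^{|T|}x_{A'}\prod_{a\in A\setminus T}x_{a^+}=x_{A'}\prod_{a\in A}(x_{a^+}-\one).\qedhere
\]
\end{proof}

Each cominuscule poset is graded, with $h-1$ ranks $A_1,\dots,A_{h-1}$. Put $A_0=A_h=\emptyset$. For $0\le k<h$, the function $r_k=(A_k|A_{k+1})$ is the indicator of the single ideal $A_1\cup\dots\cup A_k$. Lemma~\ref{rule} gives
\begin{equation}\label{rank}
S\one=r_{h-1},\qquad Sr_k=(-1)^{|A_k|}r_{k-1}\quad(k\ge1),\qquad Sr_0=\one.
\end{equation}
Thus $S^{h+1}\one=\varepsilon\one$, and no smaller positive power of $S$ is scalar. This proves the last assertion of Theorem~\ref{B} in all cases.

\subsection*{The double-tailed diamond}
Here $C$ consists of two incomparable elements $p,q$, with a chain of $n-2$ elements below them and another above them. So $\varepsilon=1$. The only ideals that are not unions of ranks are $\dn p$ and $\dn q$. Hence $K$ is spanned by the orbit \eqref{rank} and $x_p-x_q$. The last vector is fixed by $S$, since $S(\one-x_q)=x_p$ and $S(\one-x_p)=x_q$. So $S^{h+1}=\id$.

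\subsection*{The exceptional posets}
Write $ij$ for the pair $(i,j)$, and order pairs componentwise. The two posets, which have $27$ and $56$ ideals, are as follows \cite{Pr,TY}.
{\small
\[
\setlength{\arraycolsep}{2.5pt}
E_6:\ \begin{array}{cccccccc}
11&12&13&14&15\\
&&23&24&25\\
&&&34&35&36\\
&&&44&45&46&47&48
\end{array}
\qquad\quad
E_7:\ \begin{array}{ccccccccc}
11&12&13&14&15&16\\
&&&24&25&26\\
&&&&35&36&37\\
&&&&45&46&47&48&49\\
&&&&55&56&57&58&59\\
&&&&&&&68&69\\
&&&&&&&&79\\
&&&&&&&&89\\
&&&&&&&&99
\end{array}
\]}%
Let $G=\dn44$ in type $E_6$ and $G=\dn55$ in type $E_7$, and put $g=P_G$. Lemma~\ref{rule} gives the $S$-orbit of $g$. In type $E_6$ it is
\begin{align*}
&(\,|15)\to(44|\,)\to-(36|48)\to(45|47)\to-(36,44|46)\to-(35|36,45)\\
&\to(25,44|35)\to(15,34|25,44)\to(24|15,34)\to-(14,23|24)\\
&\to-(13|15,23)\to(12|14)\to-(11|23)\to(\,|15).
\end{align*}
In type $E_7$ it is
\begin{align*}
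&(\,|16)\to(55|\,)\to-(49|99)\to(68|89)\to-(59|79)\to(49,68|69)\to(58|59,68)\\
&\to-(49,57|58)\to-(48,56|49,57)\to-(47,55|48,56)\to-(37,46|47,55)\\
&\to-(36,45|37,46)\to-(26,35|36,55)\to-(16,25|26,45)\\
&\to-(15,24|16,35)=-(25|16,35)-(15,24|16,25)\\
&\to(15,24|25)-(14|15,24)\to(14|16,24)+(13|14)=(13|16,24)\\
&\to-(12|15)\to(11|24)\to-(\,|16).
\end{align*}
Put $N=h+1$, which is $13$ or $19$. In both types, $S^N=\varepsilon\,\id$ on the span $F$ of the $2N$ vectors $S^k\one$ and $S^kg$ with $0\le k<N$.

We claim that these $2N$ vectors have a nonsingular Gram matrix. Among them, only $\one,S\one,Sg$ are nonzero at the ideal $C$, and only $\one,g,Sg$ are nonzero at $G$. All these values are $1$. Suppose that $f=\sum_k(\alpha_kS^k\one+\beta_kS^kg)$ satisfies $\langle F,f\rangle=0$. Extend the coefficients by $\alpha_{k+N}=\varepsilon\alpha_k$ and $\beta_{k+N}=\varepsilon\beta_k$. For every $j$, the function $S^{-j}f$ vanishes at $C$ and at $G$, so
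\[
\alpha_j+\alpha_{j+1}+\beta_{j+1}=0=\alpha_j+\beta_j+\beta_{j+1}.
\]
Hence $\beta_j=\alpha_{j+1}$ and $\alpha_j+\alpha_{j+1}+\alpha_{j+2}=0$. The sequence $\alpha$ then has the coprime periods $3$ and $2N$. So it is constant, and therefore zero. This proves the claim.

It follows that $K=F\oplus F^\perp$, where $F^\perp=\{f:\langle F,f\rangle=0\}$ is $S$-stable. It remains to treat $F^\perp\cong K/F$.

\emph{In type $E_6$}, this space has dimension $27-26=1$. A vector $f$ spanning it has $\langle f,f\rangle\ne0$ by nondegeneracy. So \eqref{serre} forces $Sf=f$, and $S^{13}=\id$ on $K$.

\emph{In type $E_7$}, it has dimension $56-38=18$. Put $s=-S^{-1}$. For an antichain $A$, let $\rho A=\min(C\setminus\dn A)$ be its rowmotion (compare \cite{MTY}). The definition of $S$ says that $sx_A=-\prod_{p\in\rho A}(\one-x_p)$. From now on we compute in $K/F$, where $\one=x_{16}=x_{55}=0$ and $x_{49}=(49|99)+S\one=0$. There,
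\begin{equation}\label{rec}
x_p=sx_A\ \text{ if }\rho A=\{p\},\qquad x_{p,q}=x_p+x_q-sx_A\ \text{ if }\rho A=\{p,q\}.
\end{equation}
Put $z=x_{57}$ and $y=x_{46,55}$. Following the $\rho$-orbit of $\{57\}$ with \eqref{rec} gives, in order,
\begin{gather*}
x_{48}=sz,\quad x_{49,55}=-s^2z,\quad x_{56}=-s^3z,\quad x_{37}=-s^4z,\quad x_{45}=-s^5z,\\
x_{16,55}=s^6z,\quad x_{26}=s^7z,\quad x_{35}=s^8z,\quad x_{16,45}=-(s^5+s^9)z,\\
x_{26,55}=(s^6+s^7+s^{10})z,\quad x_{36}=(s^7+s^8+s^{11})z,\\
x_{37,45}=-(s^4+s^5+s^8+s^9+s^{12})z,\quad y=x_{46}+(s^5+s^6+s^9+s^{10}+s^{13})z,\\
x_{37,56}=-(s^3+s^4)z-sy,\quad x_{47}=-(s^4+s^5)z-s^2y,\quad x_{48,55}=(s+s^5+s^6)z+s^3y,\\
x_{49,56}=-(s^2+s^3+s^6+s^7)z-s^4y,\quad z=-(s^3+s^4+s^7+s^8)z-s^5y.
\end{gather*}
Thus $\gamma z+s^5x_{46}=0$, where $\gamma=1+s^3+s^4+s^7+s^8+s^{10}+s^{11}+s^{14}+s^{15}+s^{18}$. Since $\rho$ exchanges $\{46\}$ and $\{37,55\}$, we also have $(1+s^2)x_{46}=sx_{37}=-s^5z$. So $z$ is killed by
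\[
(1+s^2)\gamma-s^{10}=(1-s+s^2)\,\Phi,\qquad\text{where }\Phi=1+s+\dots+s^{18}.
\]
Therefore $\Phi$ kills $f=x_{56}-x_{37}+x_{45}=-s^3(1-s+s^2)z$. This class is nonzero: each of the spanning functions of $F$ takes equal values at $\dn36$ and $\dn37$, and $x_{56}-x_{37}+x_{45}$ does not. The polynomial $\Phi$ is irreducible over $\Q$ of degree $18=\dim K/F$. So $f$ generates $K/F$ over $\Q[s]$, and $s^{19}=\id$ there. Hence $S^{19}=-\id$ on $K$.

\section{The shifted staircase}\label{s:stair}

The ideals are now the $2^n$ strict partitions $n\ge\lambda_1>\dots>\lambda_r>0$, ordered by containment. Put $N=h+1=2n+1$. We apply Lemma~\ref{model} to the classical spin module, on which the Serre operator will rotate $N$ Clifford generators. Strings of successive adjoints, as in \eqref{adj} below, also occur in Mathews' work on the grid \cite{M}.

\subsection*{The form}
Let $V=\bigwedge\Q^n$ and $v=1\in V$. Let $\psi_j$ be exterior multiplication by the $j$th basis vector, $\partial_j$ the corresponding contraction, and $\pi$ the parity operator. These operators generate $\operatorname{End}V$. Writing $\{a,b\}=ab+ba$, their only nonzero anticommutators are $\{\psi_j,\partial_j\}=1$ and $\{\pi,\pi\}=2$. Define $q_k$ for all $k\in\mathbb Z$ by
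\[
q_k=\pi-2\sum_{j>k}\partial_j\quad(0\le k\le n),\qquad q_{n+j}=\pi+2\psi_j\quad(1\le j\le n),\qquad q_{k+N}=-q_k.
\]
Then $q_0,\dots,q_{2n}$ is a basis of the span of $\pi$ and the $\psi_j,\partial_j$. We have
\begin{equation}\label{cliff}
\{q_k,q_l\}=\chi(l-k),\qquad\text{where }\chi(d)=2\text{ for }|d|\le n\text{ and }\chi(d+N)=-\chi(d).
\end{equation}
It suffices to check this for $0\le k,l\le2n$, where the only nontrivial case is $\{q_k,q_{n+j}\}=2-4[j>k]$ with $k\le n$.

Call a vector a \emph{vacuum} if it is fixed by $q_0,\dots,q_n$, or equivalently if it is fixed by $\pi$ and killed by all $\partial_j$. The vacua of $V$ are the multiples of $v$.

Let $q_k$ act on $V^*$ by $\phi\mapsto\phi\circ q_{k+n}$. This action satisfies \eqref{cliff}, so by linearity $\pi,\psi_j,\partial_j$ act on $V^*$ with their usual anticommutators. The constant-term functional $\omega$ is a vacuum of $V^*$. Hence
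\[
\iota(\psi_{j_1}\cdots\psi_{j_r}v)=\psi_{j_1}\cdots\psi_{j_r}\omega
\]
defines a nonzero map $\iota:V\to V^*$ commuting with all $q_k$. It is bijective because $V$ is a simple module. So $\langle f,g\rangle=\iota(f)(g)$ is a nondegenerate form, with
\begin{equation}\label{adj}
\langle v,v\rangle=1,\qquad\langle q_kf,g\rangle=\langle f,q_{k+n}g\rangle.
\end{equation}
Let $S$ be its Serre operator. By \eqref{serre} and \eqref{adj},
\[
\langle g,Sq_kf\rangle=\langle f,q_{k+n}g\rangle=\langle g,q_{k+2n}Sf\rangle,\qquad\text{so}\qquad Sq_k=-q_{k-1}S.
\]
Since $N$ is odd, $S^N$ commutes with every $q_k$. Thus \emph{$S^N$ is a scalar}.

\subsection*{The basis}
Let $\bar\lambda$ be $\lambda$ with its first part deleted, and put $\lambda_1=0$ if $\lambda=\emptyset$. Define
\[
v_\emptyset=v,\qquad v_\lambda=\eta_{\lambda_1}S^{-1}v_{\bar\lambda},\qquad\text{where }\eta_a=\tfrac12(q_0+q_{n+a}).
\]

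\begin{lemma}\label{spin}
We have $\langle v_\lambda,v_\mu\rangle=[\lambda\subseteq\mu]$.
\end{lemma}

\begin{proof}
We first show by induction that
\begin{equation}\label{kill}
(q_k-q_n)v_\lambda=0\qquad(\lambda_1\le k\le n).
\end{equation}
This is clear for $\lambda=\emptyset$. Otherwise $q_k-q_n$ anticommutes with $\eta_{\lambda_1}$ by \eqref{cliff}. Moreover $(q_k-q_n)S^{-1}v_{\bar\lambda}=-S^{-1}(q_{k-1}-q_{n-1})v_{\bar\lambda}=0$, because $\bar\lambda_1\le k-1$.

By \eqref{adj}, for $1\le a,b\le n$ and all $f,g$,
\begin{align*}
\langle\eta_af,g\rangle&=\langle f,\xi_ag\rangle,&\xi_a&=\tfrac12(q_n-q_{a-1}),\\
\langle f,\eta_bg\rangle&=\langle\theta_bf,g\rangle,&\theta_b&=\tfrac12(q_b-q_{n+1}).
\end{align*}
By \eqref{cliff}, $\{\xi_a,\eta_b\}=\frac14\bigl(2-\chi(n+1+b-a)\bigr)=[a\le b]$.

Suppose that $\lambda$ and $\mu$ are nonempty. Put $a=\lambda_1$, $b=\mu_1$, $f=S^{-1}v_{\bar\lambda}$ and $g=S^{-1}v_{\bar\mu}$. Then
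\[
\langle v_\lambda,v_\mu\rangle=\langle f,\xi_a\eta_bg\rangle=[a\le b]\langle f,g\rangle-\langle\theta_bf,\xi_ag\rangle.
\]
By \eqref{kill}, $q_af=\dots=q_{n+1}f$ and $q_bg=\dots=q_{n+1}g$. So $\theta_bf=0$ if $a\le b$, and $\xi_ag=0$ if $a>b$. As $S$ is an isometry, we obtain
\[
\langle v_\lambda,v_\mu\rangle=[\lambda_1\le\mu_1]\,\langle v_{\bar\lambda},v_{\bar\mu}\rangle.
\]

If only $\mu$ is empty, then $\langle v_\lambda,v\rangle=\langle f,\xi_av\rangle=0$.

If only $\lambda$ is empty, then $\langle v,v_\mu\rangle=\langle u,g\rangle$, where $u=\theta_bv=\frac12(1-q_{n+1})v=-\psi_1v$. We have $q_ku=-u$ for $1\le k\le n+1$, so $Su$ is a vacuum. Also $\langle v,Su\rangle=\langle u,v\rangle=\frac12\langle v,(1+q_0)v\rangle=1$. Hence $Su=v$, and $\langle v,v_\mu\rangle=\langle v,v_{\bar\mu}\rangle$.

The lemma follows by induction from $\langle v,v\rangle=1$.
\end{proof}

By Lemmas~\ref{model} and~\ref{spin}, $S^{h+1}$ is a scalar on $K$. By \eqref{rank}, that scalar is $\varepsilon$. This completes the proof of Theorem~\ref{B}. \qed

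\end{document}
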